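\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\title[Schwarz D-type zero mean curvature surfaces]{An implicit equation for the
Schwarz D-type zero mean curvature surfaces in Lorentz-Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that each Schwarz D-type maximal surface in the Lorentz-Minkowski
3-space $\R^3_1$ lies in a regular level set of an explicit triply periodic
function. This gives a short proof that it extends uniquely to an embedded zero
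mean curvature surface of mixed type and genus three in a 3-torus.
\end{abstract}
\maketitle

\section{Introduction}

A surface in the Lorentz-Minkowski 3-space $\R^3_1$ is said to have zero mean
curvature if its mean curvature vanishes at all spacelike and timelike points.
It is of mixed type if it has points of both kinds. An early example is
Kobayashi's entire graph $e^t\cosh x=\cosh y$ \cite{K}. Fujimori, Rossman,
Umehara, Yamada and Yang \cite{FRUYY} found triply periodic examples by
extending maximal surfaces $X_a$ that have the Weierstrass data of the Schwarz D
family. A second triply periodic family was later given by Fujimori \cite{Fu}.
The purpose of this article is to give a short proof of the main result of
\cite{FRUYY}:

\begin{introtheorem}\label{th:A}
For every $a\in(0,1)$, the Schwarz D-type maximal surface $X_a$ extends real
analytically, in a unique way, to an embedded zero mean curvature surface of
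mixed type
\[
 \tilde X_a:\Sigma_a\longrightarrow \R^3_1/\Gamma_a .
\]
Here $\Gamma_a$ is a lattice of rank three, and the surface $\Sigma_a$ is
closed, orientable and of genus three.
\end{introtheorem}

The proof in \cite{FRUYY} continues $X_a$ across its fold singularities to a
timelike surface. It shows, by separate arguments for the spacelike and timelike
parts, that a fundamental piece is embedded in a prism, and then assembles 32
reflected copies of that piece. We instead write down the whole extension at
once. It is the surface
\begin{equation}\label{eq:main}
 \phi(x)\cos\theta(t)=\phi(y)\sin\theta(t),
\end{equation}
where $\theta$ and $\phi$ are defined by the ordinary differential equations in
Section~\ref{sec:extension}. In other words, it is the inverse image of a
helicoid under the map $(t,x,y)\mapsto(\theta(t),\phi(x),\phi(y))$.
Embeddedness, periodicity, genus and uniqueness can all be read off from
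\eqref{eq:main}. We need no period computation, reflection principle or
extension theorem for folds, and we use no result of \cite{FRUYY}.

The method has a classical Euclidean model. The Schwarz D minimal surface has an
equation with separated variables, which goes back to Schwarz and Cayley.
Nitsche \cite[\S\S82--86]{N} matches that equation with the Weierstrass
representation by Bj\"orling's uniqueness theorem along a straight line (see
Finch \cite{Fi} for the history, and for the same argument for the P surface).
We borrow this device in Section~\ref{sec:proof}. In $\R^3_1$, zero mean
curvature surfaces with separated variables were constructed by Sergienko and
Tkachev \cite{ST} and classified by Kaya and L\'opez \cite{KL}. Locally,
\eqref{eq:main} belongs to the case $K>0$ of \cite{KL}, so we do not claim it as
a new solution of the zero mean curvature equation. Our contribution is to
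identify it with the extension of $X_a$ and to deduce Theorem~\ref{th:A}.

\section{Schwarz D-type maximal surfaces}\label{sec:maximal}

Give $\R^3_1$ the metric $-dx_0^2+dx_1^2+dx_2^2$, and fix $a\in(0,1)$. Let $M_a$
be the compact Riemann surface of $w^2=z^8+(a^4+a^{-4})z^4+1$, and let
$\widetilde{M}_a$ be its universal cover. The {\it Schwarz D-type maximal
surface} (denoted also by $f_{a,\pi/2}$ in \cite{FRUYY}) is the real analytic map
\[
 X_a:=\Re\int\Phi:\widetilde{M}_a\longrightarrow\R^3_1,\qquad
 \Phi:=\bigl(-2z,\,1+z^2,\,i(1-z^2)\bigr)\frac{i\,dz}{w}.
\]
It is harmonic and induces the metric $(1-|z|^2)^2|dz/w|^2$. So it is a
spacelike immersion with zero mean curvature wherever $|z|\ne1$.

From now on we use the linear coordinates
\[
 t:=2x_0,\qquad x:=-\sqrt2\,(x_1+x_2),\qquad y:=\sqrt2\,(x_2-x_1),
\]
in which the metric is a constant multiple of $-dt^2+dx^2+dy^2$. The zero mean
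curvature equation for a graph $t=h(x,y)$ is then
\begin{equation}\label{eq:zmc}
 (1-h_y^2)h_{xx}+2h_xh_yh_{xy}+(1-h_x^2)h_{yy}=0 .
\end{equation}
We set
\[
 \rho:=\frac{a+a^{-1}}2>1,\qquad
 m:=\rho^2(\rho^2-1)=\frac{a^4+a^{-4}-2}{16}>0,
\]
and
\[
 P(s):=m+s^2-s^4=(\rho^2-s^2)(\rho^2-1+s^2).
\]

\begin{lemma}\label{lm:Phi}
Put $z=e^{i(\sigma+\pi/4)}$, and take the sheet of $M_a$ on which $w/z^2>0$ at
$\sigma=0$. In the coordinates $(t,x,y)$,
\begin{equation}\label{eq:Phi}
 \Phi=(1,\,\cos\sigma,\,-\sin\sigma)\frac{d\sigma}{\sqrt{P(\cos\sigma)}} .
\end{equation}
\end{lemma}

\begin{proof}
With $z=e^{is}$, we have $\Phi=2(1,-\cos s,-\sin s)\,z^2ds/w$ in the coordinates
$(x_0,x_1,x_2)$. For $s=\sigma+\pi/4$, this becomes
$4(1,\cos\sigma,-\sin\sigma)\,z^2d\sigma/w$ in the coordinates $(t,x,y)$.
Finally,
\[
 (w/z^2)^2=a^4+a^{-4}-2\cos4\sigma
 =16(m+\sin^2\sigma\cos^2\sigma)=16P(\cos\sigma). \qedhere
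\]
\end{proof}

We fix the constant of integration by requiring that
\begin{equation}\label{eq:base}
 X_a\big|_{\sigma=0}=\Bigl(0,\,0,\,\int_0^1\frac{ds}{\sqrt{P(s)}}\Bigr).
\end{equation}

\section{Analytic extensions as level sets}\label{sec:extension}

Let $\theta$ and $\alpha$ be the solutions of
\[
 \theta'=\sqrt{m+\sin^2\theta\cos^2\theta},\qquad
 \alpha'=\sqrt{\rho^2-1+\rho^2\sin^2\alpha},\qquad \theta(0)=\alpha(0)=0 .
\]
The right-hand sides are positive, real analytic and $\pi$-periodic. Hence
$\theta$ and $\alpha$ are real analytic diffeomorphisms of $\R$, and there are
$T,L>0$ with $\theta(t+T)=\theta(t)+\pi$ and $\alpha(x+L)=\alpha(x)+\pi$. The
function $\phi:=\rho\sin\alpha$ vanishes exactly on $L\Z$ and satisfies
\begin{equation}\label{eq:phi}
 \phi'^2=P(\phi),\qquad \phi''=\phi-2\phi^3,\qquad \phi(x+L)=-\phi(x).
\end{equation}
We define
\begin{align*}
 F(t,x,y)&:=\phi(x)\cos\theta(t)-\phi(y)\sin\theta(t),\\
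 r(t,x,y)&:=\phi(x)\sin\theta(t)+\phi(y)\cos\theta(t).
\end{align*}
Both functions are invariant under the lattice
\[
 \Gamma_a:=\{(lT,jL,kL)\,;\ l,j,k\in\Z,\ \ l\equiv j\equiv k \pmod 2\}.
\]
We set $S_a:=F^{-1}(0)$ and $\Sigma_a:=S_a/\Gamma_a$. On $S_a$ we have
\begin{equation}\label{eq:polar}
 \bigl(\phi(x),\phi(y)\bigr)=r\,(\sin\theta,\cos\theta).
\end{equation}

\begin{lemma}\label{lm:regular}
$S_a$ is a connected, properly embedded, real analytic surface of mixed type. It
is spacelike where $r^2>1$, lightlike where $r^2=1$, and timelike where $r^2<1$.
\end{lemma}

\begin{proof}
We have $F_t=-r\theta'$, $F_x=\phi'(x)\cos\theta$ and $F_y=-\phi'(y)\sin\theta$.
By \eqref{eq:phi} and \eqref{eq:polar},
\begin{equation}\label{eq:causal}
 -F_t^2+F_x^2+F_y^2=(1-r^2)(m+r^2\sin^2\theta\cos^2\theta)\qquad\text{on }S_a .
\end{equation}
If $r\neq0$ then $F_t\ne0$, and if $r=0$ then \eqref{eq:causal} is positive.
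Thus $0$ is a regular value of $F$, and \eqref{eq:causal} gives the causal type.
Both types occur, since $S_a$ contains the $y$-axis, on which $r=\phi(y)$ ranges
over $[-\rho,\rho]$.

To prove connectedness, cover $\R^3_1$ by the columns
\[
 |\alpha(x)-j\pi|\le\pi/2,\qquad |\alpha(y)-k\pi|\le\pi/2\qquad(j,k\in\Z).
\]
The map $(\theta(t),\phi(x),\phi(y))$ sends each column homeomorphically onto
$\R\times[-\rho,\rho]^2$. By \eqref{eq:polar}, it sends the part of $S_a$ in the
column onto the part of the helicoid $\{(\theta,r\sin\theta,r\cos\theta)\}$ in
that box. The latter is connected, being a union of segments that meet the axis.
Since $S_a$ meets every line parallel to the $t$-axis, its parts in adjacent
columns intersect. Hence $S_a$ is connected.
\end{proof}

\begin{lemma}\label{lm:genus}
$\Sigma_a$ is a closed orientable surface of genus three, embedded in
$\R^3_1/\Gamma_a$.
\end{lemma}

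\begin{proof}
As the zero set of a function on $\R^3_1/\Gamma_a$ with regular value $0$, the
surface $\Sigma_a$ is closed, embedded and orientable. It is connected by
Lemma~\ref{lm:regular}. Forgetting $t$ projects $\R^3_1/\Gamma_a$ onto the
2-torus
\[
 Q:=\R^2/\{(jL,kL)\,;\ j\equiv k \pmod 2\},
\]
and the fibers are circles on which $\theta$ runs once through $\R/2\pi\Z$.
There are two points of $Q$ with $\phi(x)=\phi(y)=0$, and $\Sigma_a$ contains
the circles over them. Over any other point, the equation $F=0$ determines
$\theta$ modulo $\pi$, so it has two solutions, and $F_t\ne0$ at both. Thus the
complement of two disjoint circles in $\Sigma_a$ is a double covering of a twice
punctured torus. Removing circles does not change the Euler characteristic, so
$\chi(\Sigma_a)=2\cdot(-2)=-4$, and the genus is three.
\end{proof}

The next proposition links $S_a$ with $X_a$. Its proof is given in
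Section~\ref{sec:proof}.

\begin{proposition}\label{pr:key}
$S_a$ has zero mean curvature and contains the image of $X_a$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By Lemmas~\ref{lm:regular} and \ref{lm:genus} and Proposition~\ref{pr:key}, the
inclusion $\tilde X_a:\Sigma_a\to\R^3_1/\Gamma_a$ is a real analytic extension
of $X_a$ with all the stated properties.

For uniqueness, let $Y:N\to\R^3_1$ be any real analytic immersion of a connected
surface that maps some nonempty open set into the image of $X_a$. Then
$F\circ Y$ vanishes on that open set, and hence on $N$. So $Y$ is a local
diffeomorphism into $S_a$. If $Y$ is proper, its image is open and closed in the
connected surface $S_a$, and thus equals $S_a$.

Now consider any closed connected embedded real analytic surface in a 3-torus
$\R^3_1/\Gamma$ that contains the projection of $X_a$. The preceding paragraph
applies to the component of its inverse image in $\R^3_1$ that contains $X_a$.
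That component is therefore $S_a$, and the surface is the projection of $S_a$.
So the extension is unique, apart from its parametrization and the choice of the
lattice by which one divides.
\end{proof}

Although it is not needed for Theorem~\ref{th:A}, we can also say exactly where
$X_a$ lies in its extension.

\begin{proposition}\label{pr:position}
$X_a$ descends to a map $M_a\to\Sigma_a$. This map sends $\{|z|=1\}$ into
$\{r=1\}$, and it sends each of $\{|z|<1\}$ and $\{|z|>1\}$ diffeomorphically
onto $\{r>1\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:regular}, $(r\circ X_a)^2>1$ on the dense set $\{|z|\neq1\}$.
Since $\widetilde M_a$ is connected and $r=1$ at the point \eqref{eq:base}, we
have $r\circ X_a\ge1$ everywhere. On $\{|z|=1\}$, the map $X_a$ traces null
curves by \eqref{eq:Phi}, so $S_a$ is not spacelike there and $r\circ X_a=1$.

Let $\omega$ be a period of $X_a$. Then $F(\,\cdot+\omega)$ vanishes on the
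image of $X_a$, and hence on $S_a$. Evaluating it on the $t$-axis and the
$y$-axis gives $\omega=(lT,jL,kL)$ with $l,j,k\in\Z$. At a point of the image
with $\sin\theta\cos\theta\ne0$, the number
$r=\phi(x)/\sin\theta=\phi(y)/\cos\theta$ is positive both before and after
translation by $\omega$. So $l\equiv j\equiv k \pmod 2$, that is,
$\omega\in\Gamma_a$.

Each half of $M_a$ is now mapped to $\{r>1\}\subset\Sigma_a$ by a proper local
diffeomorphism. The target is a graph over $\{\phi(x)^2+\phi(y)^2>1\}\subset Q$,
which is a torus minus two disjoint disks because $\rho>1$. So the map is a
finite covering of a surface with $\chi=-2$. Each half also has $\chi=-2$, as it
is a double covering of a disk branched at four points. Hence the degree is one.
\end{proof}

\begin{remark}
The choice of lattice matters. In our coordinates, the rectangular lattice at
the end of the proof of Theorem~A in the arXiv version of \cite{FRUYY} is
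$T\Z\times2L\Z\times2L\Z$. It preserves $S_a$, but its element $(T,0,0)$ changes
the sign of $F$, so the quotient by it is not orientable. The statement of the
theorem is unaffected, since it holds with the lattice $\Gamma_a$ above.
\end{remark}

\begin{remark}
The two limits observed in \cite{FRUYY} follow from the continuous dependence of
$\theta$ and $\phi$ on the parameter. As $a\to1$, we have
$\phi(L/2+x)\to1/\cosh x$ and $\tan\theta(T/4+t)\to e^t$, so \eqref{eq:main}
becomes Kobayashi's graph $e^t\cosh x=\cosh y$. As $a\to0$, we have
$\phi(x/\sqrt m)\to x$ and $\theta(t/\sqrt m)\to t$, so \eqref{eq:main} becomes
the helicoid $x\cos t=y\sin t$.
\end{remark}

\section{Proof of the implicit equation}\label{sec:proof}

The two lemmas of this section together prove Proposition~\ref{pr:key}.

\begin{lemma}\label{lm:zmc}
$S_a$ has zero mean curvature.
\end{lemma}

\begin{proof}
Put $A:=\phi(x)^2$ and $B:=\phi(y)^2$. The points of $S_a$ with $AB=0$ form a
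locally finite union of straight lines, so by continuity we may assume
$AB\neq0$. Then $\tan^2\theta=A/B$, and $S_a$ is locally a graph $t=h(x,y)$
defined by $g(t)=p(x)-q(y)$, where
\[
 g:=\log|\tan\theta(t)|,\qquad p:=\log|\phi(x)|,\qquad q:=\log|\phi(y)| .
\]
Differentiation gives $g'h_x=p'$, $g'h_y=-q'$ and
\[
 g'h_{xx}=p''-g''h_x^2,\qquad g'h_{xy}=-g''h_xh_y,\qquad
 g'h_{yy}=-q''-g''h_y^2 .
\]
So $g'^3$ times the left-hand side of \eqref{eq:zmc} equals
\[
 E:=(p''-q'')g'^2-g''(p'^2+q'^2)+q''p'^2-p''q'^2 .
\]
The equation for $\theta$ gives $g'^2=1+m(e^{g}+e^{-g})^2$, and hence
$g''=m(e^{2g}-e^{-2g})$. Together with \eqref{eq:phi}, this yields
\begin{alignat*}{3}
 p'^2-1&=\frac mA-A,\qquad & q'^2-1&=\frac mB-B,\qquad &
 g'^2-1&=m\frac{(A+B)^2}{AB},\\
 p''&=-\frac mA-A, & q''&=-\frac mB-B, & g''&=m\frac{A^2-B^2}{AB}.
\end{alignat*}
With $\mu:=m/(AB)-1$, we have $p''-q''=(A-B)\mu$ and $p'^2+q'^2-2=(A+B)\mu$.
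Therefore
\[
 (p''-q'')(g'^2-1)=g''(p'^2+q'^2-2).
\]
Expanding the products also gives
\[
 q''(p'^2-1)-p''(q'^2-1)=2g'' .
\]
The sum of these two identities is $E=0$.
\end{proof}

\begin{lemma}\label{lm:contain}
$F\circ X_a$ vanishes identically.
\end{lemma}

\begin{proof}
Write $\sigma=u+iv$, and consider the segment $u=0$, $1<\cosh v<\rho$, $v>0$.
By \eqref{eq:Phi}, along this segment
\[
 \frac{\partial X_a}{\partial u}=\frac{(1,\,\cosh v,\,0)}{\sqrt{P(\cosh v)}},
 \qquad
 \frac{\partial X_a}{\partial v}=\frac{(0,\,0,\,\sinh v)}{\sqrt{P(\cosh v)}} .
\]
Integrating the second formula from the point \eqref{eq:base}, we get
\[
 X_a(iv)=(0,0,y),\qquad y=\int_0^{\cosh v}\frac{ds}{\sqrt{P(s)}} .
\]
Since $\phi'=\sqrt{P(\phi)}$ while $\phi$ increases from $0$ to $\rho$, this
means that $\phi(y)=\cosh v$. So near a point of the segment, $X_a$ parametrizes
a real analytic graph $t=h(x,y)$ that satisfies \eqref{eq:zmc} and
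\begin{equation}\label{eq:cauchy}
 h(0,y)=0,\qquad h_x(0,y)=1/\phi(y).
\end{equation}

The surface $S_a$ contains the $y$-axis, and along it
$dF=\sqrt m\,(dx-\phi(y)\,dt)$. So near the same point, $S_a$ is also a real
analytic graph satisfying \eqref{eq:cauchy}. It satisfies \eqref{eq:zmc} by
Lemma~\ref{lm:zmc}.

On $x=0$, the coefficient $1-h_y^2$ of $h_{xx}$ in \eqref{eq:zmc} equals $1$.
Hence \eqref{eq:zmc} and \eqref{eq:cauchy} determine all the derivatives
$\partial_x^nh(0,y)$ by induction on $n$, and the two graphs coincide. Thus the
real analytic function $F\circ X_a$ vanishes on a nonempty open set, and
therefore on all of $\widetilde M_a$.
\end{proof}

\end{document}
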